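\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nf}{\mathrm{N}_{\mathrm{f}}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Fact}{\operatorname{Fact}}
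\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{Rectifiable shapes of diagrams in cofibration categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all small categories $J$ for which the simplicial localization of every cofibration category commutes with the formation of $J$-indexed diagrams. They are the categories in which the sieve generated by each object is finite both as a category and as an $(\infty,1)$-category.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Dwyer and Kan \cite{DK}, a category with weak equivalences $\C$ presents an $(\infty,1)$-category $L\C$, its simplicial localization. Diagrams in $L\C$ commute up to coherent homotopy, while diagrams in $\C$ commute strictly. For a small category $J$, the two notions are compared by the canonical functor
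\[ \Phi_J \colon L(\C^J) \longrightarrow (L\C)^J, \]
where $\C^J$ carries the levelwise weak equivalences.

When enough infinite colimits are available, $\Phi_J$ is an equivalence for every $J$. This holds for combinatorial simplicial model categories \cite[Prop.\ 4.2.4.4]{HTT} and for homotopy cocomplete cofibration categories \cite[Thm.\ 7.9.8]{Cis}; see also \cite{Lenz,Balzin}. A general cofibration category has only finite homotopy colimits, and less is known about it. Kapulkin and Szumi{\l}o \cite[Thm.\ 4.1]{KS} proved that its classification diagram \cite{Rezk} is levelwise equivalent to the complete Segal space of Szumi{\l}o's quasicategory of frames $\Nf\C$ \cite{Szu}. Thus $\Nf\C$ is a model of $L\C$, and for $J=[m]$ the map
\[ \Psi_J \colon \N\w(\C^J) \longrightarrow \bigl((L\C)^J\bigr)^{\simeq} \]
from the nerve of the category of weak equivalences to the space of coherent diagrams is a weak homotopy equivalence. Cisinski \cite[Thm.\ 7.6.17]{Cis} showed that $\Phi_J$ is an equivalence for every finite direct category $J$, and he allows $\C$ to be a quasicategory. These arguments build diagrams one object at a time, and so they need $J$ to be direct.

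The purpose of this paper is to find the exact range of these theorems. Call $J$ \textbf{rectifiable} if $\Phi_J$ is an equivalence for every cofibration category; asking this of $\Psi_J$ turns out to be the same condition. Our main result (Theorem~\ref{thm:main}) is that \emph{$J$ is rectifiable if and only if, for each object $j$, the full subcategory of objects admitting a morphism to $j$ is equivalent to a finite category $S$ satisfying the following equivalent conditions:}
\begin{itemize}
\item \emph{the nerve of $S$ is categorically equivalent to a finite simplicial set;}
\item \emph{idempotents split in $S$, and the category algebra $kS$ has finite global dimension for every field $k$.}
\end{itemize}
Necessity is detected by one explicit cofibration category for each $J$. Sufficiency holds also for Cisinski's quasicategories with weak equivalences and cofibrations, provided that the weak equivalences are saturated.

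For example, all finite Reedy categories are rectifiable, so truncated simplicial objects can always be made strict. Some finite categories with no Reedy structure are rectifiable too. On the other hand, towers, simplicial objects, idempotents and actions of nontrivial groups cannot in general be made strict.

The equivalence of the two conditions on $S$ (Theorem~\ref{thm:finite}) is a finiteness theorem in the style of Wall \cite{Wall}, and we follow his strategy. Its closest predecessor is Sato's theorem \cite{Sato} that a finite Reedy category is a localization of a finite direct category, which builds on work of Kraus and Sattler \cite{KrS}. Volpe \cite{Volpe} gives finiteness criteria for $(\infty,1)$-categories with a conservative functor to a finite poset, and Fiore, L\"uck and Sauer \cite{FLS} study Wall's obstruction for the constant module over a category.

Section~\ref{sec:background} contains the background on cofibration categories. In Section~\ref{sec:resolutions} we define finite resolutions and show that a rectifiable category has one; Section~\ref{sec:rectification} proves the converse. Section~\ref{sec:algebra} develops the homological algebra that is used in Section~\ref{sec:finiteness} to prove the finiteness theorem. The main theorem is assembled in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives examples and an application to frames.

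\section{Cofibration categories and their localizations}\label{sec:background}

This section fixes the terminology and states the results on localization that we use. We follow \cite{HTT} for quasicategories, and regard categories as quasicategories through the nerve $\N$. We write $Q^\simeq$ for the largest Kan complex in a quasicategory $Q$, $\h Q$ for its homotopy category, and $\Sp$ for the quasicategory of spaces.

A category is \textbf{finite} if it has finitely many morphisms, and a simplicial set is finite if it has finitely many nondegenerate simplices. Following \cite[Sec.\ 6.5]{nine}, we call a category \textbf{strongly finite} if it is equivalent to a finite category and its nerve receives a categorical equivalence from a finite simplicial set. The \textbf{principal sieve} $S_j$ of an object $j\in J$ is the full subcategory of objects that admit a morphism to $j$.

Two standard facts will be needed.
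\begin{itemize}
\item[(S1)] Pullback along a left or a right fibration preserves categorical equivalences \cite[Prop.\ 3.3.1.3]{HTT}.
\item[(S2)] A nonempty simplicial set is weakly contractible if every map to it from the nerve of a finite poset is null-homotopic. Indeed, every element of a homotopy group is represented on an iterated barycentric subdivision of some $\partial\Delta[n]$.
\end{itemize}

A \textbf{cofibration category} \cite[Def.\ 2.1]{KS} is a category with subcategories of cofibrations and of weak equivalences, both containing all isomorphisms, subject to the following axioms. Weak equivalences satisfy 2-out-of-6. There is an initial object, and all objects are cofibrant. Pushouts along cofibrations exist, and cofibrations and acyclic cofibrations are stable under pushout. Every morphism factors as a cofibration followed by a weak equivalence.

By an \textbf{$\infty$-cofibration category} we mean a quasicategory $\C$ with weak equivalences and cofibrations, in the sense dual to \cite[Def.\ 7.4.12]{Cis}, which is \textbf{saturated}: a morphism is a weak equivalence whenever the localization functor $\gamma\colon\C\to L\C$ inverts it. Every cofibration category is an example \cite[Thm.\ 7.2.7]{RB}. Apart from saturation, we use the following properties \cite[Secs.\ 7.2, 7.4, 7.5]{Cis}.
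\begin{itemize}
\item[(C1)] There is a cofibrant initial object. Pushouts of cofibrations between cofibrant objects along maps to cofibrant objects exist and are cofibrations. Every morphism with cofibrant source factors as a cofibration followed by a weak equivalence.
\item[(C2)] $L\C$ has finite colimits, and $\gamma$ preserves the initial object and the pushouts of (C1) \cite[Prop.\ 7.5.6]{Cis}.
\item[(C3)] If $X$ is cofibrant, every morphism $\gamma X\to Y$ of $L\C$ is equivalent, under $\gamma X$, to the image of a cofibration $X\to X'$.
\end{itemize}
Property (C3) comes from the calculus of fractions (for ordinary categories, see \cite[Thm.\ 1]{Brown}): write the morphism as $\gamma(w)^{-1}\gamma(f)$ and factor $f$.

The \textbf{classification diagram} of a quasicategory with weak equivalences $\mathcal{D}$ is the simplicial space whose $m$th level is the classifying space of $\w(\mathcal{D}^{[m]})$.

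\begin{theorem}[{\cite[Thm.\ 3.8]{MG}}]\label{thm:rezk}
The canonical map from the classification diagram of $\mathcal{D}$ to the complete Segal space $[m]\mapsto((L\mathcal{D})^{[m]})^\simeq$ is a Rezk equivalence. \qed
\end{theorem}

A category $A$ is \textbf{direct} if its objects have degrees in $\mathbb{N}$ which every non-identity morphism raises. The \textbf{latching category} $\partial(A/a)$ is the slice $A/a$ without its terminal object. A diagram $Z\colon A\to\C$ is \textbf{Reedy cofibrant} if each colimit $L_aZ$ over $\partial(A/a)$ exists and is cofibrant, and each $L_aZ\to Z_a$ is a cofibration. Restriction along a discrete fibration preserves this condition, since it does not change latching categories. The next two lemmas are the usual Reedy inductions. In both, $\C$ is an $\infty$-cofibration category.

\begin{lemma}\label{lem:colim}
A Reedy cofibrant diagram $Z\colon A\to\C$ on a finite direct category has a colimit, which is cofibrant and is preserved by $\gamma$. For a sieve $A'\subseteq A$, the map $\colim_{A'}Z\to\colim_AZ$ is a cofibration.
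\end{lemma}

\begin{proof}
If $a$ has maximal degree among the objects outside $A'$, then $\colim_AZ$ is the pushout of $L_aZ\to Z_a$ along $L_aZ\to\colim_{A\setminus a}Z$. Now use (C1), (C2) and induction.
\end{proof}

\begin{lemma}\label{lem:reedy}
Let $A$ be a direct category with finite latching categories.
\begin{enumerate}
\item Every $X\colon A\to\C$ receives a levelwise weak equivalence from a Reedy cofibrant diagram.
\item Let $A'\subseteq A$ be a sieve, let $Y\colon A\to L\C$ be a diagram, and let $Z'\colon A'\to\C$ be Reedy cofibrant, with an equivalence $\gamma Z'\simeq Y|A'$. Then $Z'$ extends to a Reedy cofibrant $Z\colon A\to\C$, and the equivalence extends to $\gamma Z\simeq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A'=\varnothing$ in (1). Let $A_n$ consist of $A'$ and the objects of degree at most $n$. Then $\N A_n$ is obtained from $\N A_{n-1}$ by a pushout of the inclusions $\N\partial(A/a)\to\N(A/a)$, one for each new object $a$. Since $A/a$ is the cone on $\partial(A/a)$, it is enough to choose a suitable cocone for each $a$. By Lemma~\ref{lem:colim}, cocones under the diagram $Z|\partial(A/a)$ built so far correspond to morphisms out of the cofibrant object $L_aZ$, and likewise after applying $\gamma$.

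In (1), the transformation built so far induces a map $L_aZ\to X_a$, and we factor it by (C1). In (2), we may replace $\C$ by an equivalent quasicategory so that $\gamma$ is an isofibration, and $Y$ by an equivalent diagram so that $\gamma Z'=Y|A'$. The cocone $Y|(A/a)$ corresponds to a map $\gamma L_aZ\to Y_a$. By (C3) it lifts, up to equivalence, to a cocone whose latching map is a cofibration. The functor induced by $\gamma$ on quasicategories of cocones is an isofibration, so it also lifts strictly.
\end{proof}

\section{Finite resolutions}\label{sec:resolutions}

Here we attach to each small category $J$ a cofibration category $\C_J$, and examine what it means for one particular diagram in $L\C_J$ to be strict.

For a simplicial set $K$ over $\N J$ and $x\in J$, let $x/K=K\times_{\N J}\N(x/J)$. A simplex of $x/K$ is a simplex $s$ of $K$ together with a morphism from $x$ to the image of the first vertex of $s$. The functor $K\mapsto x/K$ preserves colimits and monomorphisms.

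\begin{definition}
A \textbf{finite resolution} of $J$ is a functor $F$ from $J$ to the category of finite simplicial sets over $\N J$, together with weak homotopy equivalences
\[ \varepsilon\colon x/F(j)\longrightarrow J(x,j) \]
that are natural in $x$ and $j$.
\end{definition}

The existence of a finite resolution is invariant under equivalence. Indeed, if $u\colon J\to J'$ has quasi-inverse $v$, and we regard $K$ as lying over $\N J'$ through $u$, then $x'/K\cong v(x')/K$ naturally.

Let $\C_J$ be the category of finite simplicial sets over $\N J$. Its cofibrations are the monomorphisms, and $K\to K'$ is a weak equivalence if $x/K\to x/K'$ is a weak homotopy equivalence for all $x$. This is a cofibration category. Factorizations are given by mapping cylinders, which $x/-$ preserves, and the other axioms are inherited from simplicial sets.

\begin{proposition}\label{prop:test}
If every functor $J\to L\C_J$ is equivalent to $\gamma F$ for some $F\colon J\to\C_J$, then $J$ has a finite resolution.
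\end{proposition}

\begin{proof}
The formula $K\mapsto(x\mapsto x/K)$ induces a functor $E\colon L\C_J\to\Sp^{J^\op}$. Let $\Delta/J$ be the category of simplices $\sigma\colon[n]\to J$. The functor $\tau\colon\Delta/J\to J$ with $\tau(\sigma)=\sigma(n)$ is the localization at the maps that preserve the last vertex \cite[Prop.\ 7.3.15]{Cis}.

Let $T\colon\Delta/J\to\C_J$ send $\sigma$ to $\Delta[n]\to\N J$. Composition gives a natural map $x/T(\sigma)\to J(x,\sigma(n))$. It is a weak homotopy equivalence, since each of its fibers is the nerve of a category with a terminal object. So $\gamma T\simeq Y\tau$ for some $Y\colon J\to L\C_J$, and $EY$ is equivalent to the Yoneda embedding.

If $Y\simeq\gamma F$, then the functors $(x,j)\mapsto x/F(j)$ and $(x,j)\mapsto J(x,j)$ from $J^\op\times J$ to $\Sp$ are equivalent. We take for $\varepsilon$ the map $x/F(j)\to\pi_0(x/F(j))\cong J(x,j)$.
\end{proof}

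\begin{lemma}\label{lem:sieves}
If $J$ has a finite resolution, then every principal sieve of $J$ is equivalent to a finite category and has a finite resolution.
\end{lemma}

\begin{proof}
Let $x\in S_j$. Choose a vertex $(v,w)$ of $x/F(x)$ with $\varepsilon(v,w)=\id_x$, where $v$ is a vertex of $F(x)$ over some object $a$ and $w\colon x\to a$. By naturality, $\varepsilon(v,\id_a)\circ w=\id_x$, and $f=\varepsilon(F(f)v,w)$ for every $f\colon x\to j$.

The second equation shows that $f$ is determined by the vertex $F(f)v$ of $F(j)$. So all hom-sets of $J$ are finite. The first shows that $x$ is a retract of $a$, which is the image of a vertex of $F(j)$. There are finitely many such objects $a$, and each has finitely many idempotents. So $S_j$ has finitely many isomorphism classes of objects.

Finally, a vertex $v$ of $F(x)$ over $a$ gives a morphism $\varepsilon(v,\id_a)\colon a\to x$. Hence $F(x)$ lies over $\N S_j$ for all $x\in S_j$, and $F$ restricts to a finite resolution of $S_j$.
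\end{proof}

\section{Rectification along a finite resolution}\label{sec:rectification}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:sufficient}
If $J$ has a finite resolution, then for every $\infty$-cofibration category $\C$ the map $\Psi_J$ is a weak homotopy equivalence and $\Phi_J$ is a categorical equivalence.
\end{theorem}

As in \cite[Sec.\ 9.5]{RB} and \cite[Sec.\ 3]{KS}, strict diagrams will be produced by left Kan extension from a direct category. The resolution lets us do this with finite colimits only.

For a category $B$ and a diagram $Y\colon B\to L\C$, let $\M(B,Y)$ be the homotopy fiber of $\C^B\to(L\C)^B$ over $Y$. The proof of the next proposition follows the pattern of Waldhausen's approximation theorem \cite[Thm.\ 1.6.7]{Wald}.

\begin{proposition}\label{prop:contractible}
Let $A\subseteq B$ be a direct full subcategory such that $A/b$ is finite for every $b\in B$. If $Y\colon B\to L\C$ is a left Kan extension of $Y|A$, then $\M(B,Y)$ is weakly contractible.
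\end{proposition}

\begin{proof}
Let $P$ be a finite poset, possibly empty, and let $P^\triangleright$ be $P$ with a new greatest element. A map $P\to\M(B,Y)$ is a diagram $X\colon P\times B\to\C$ with an equivalence $\gamma X\simeq Y\pr$, where $\pr$ is the projection to $B$. By (S2), it suffices to show that it is homotopic to a map which extends over $P^\triangleright$.

By Lemma~\ref{lem:reedy}(1), there is a levelwise weak equivalence $Z\to X|P\times A$ with $Z$ Reedy cofibrant. It induces an equivalence $\gamma Z\simeq Y\pr|P\times A$. By Lemma~\ref{lem:reedy}(2), both $Z$ and this equivalence extend over $P^\triangleright\times A$; call the extension $Z^\triangleright$.

For $(q,b)\in P^\triangleright\times B$, the comma category $(P^\triangleright/q)\times(A/b)$ is finite, and it is a discrete fibration over $P^\triangleright\times A$. By Lemma~\ref{lem:colim}, $Z^\triangleright$ has a left Kan extension $X^\triangleright$ to $P^\triangleright\times B$, which $\gamma$ preserves. The diagram $Y\pr$ is also a left Kan extension from $P^\triangleright\times A$, since $P^\triangleright/q$ has a terminal object. So the equivalence extends to $\gamma X^\triangleright\simeq Y\pr$, and we obtain a map $P^\triangleright\to\M(B,Y)$.

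The restriction $X'=X^\triangleright|P\times B$ is a left Kan extension of $Z$. Hence $Z\to X|P\times A$ extends to a map $X'\to X$. This map is compatible with the two equivalences to $Y\pr$, because maps out of $\gamma X'$ are determined by their restrictions to $P\times A$. It is therefore a natural transformation between the two maps $P\to\M(B,Y)$.
\end{proof}

To apply this, we must replace finite simplicial sets by finite direct categories, functorially in all simplicial maps. We use a truncated form of Segal's unravelling \cite{Segal}. For a simplicial set $K$ and $d\in\mathbb{N}$, let $U_dK$ be the poset of pairs $(T,s)$ with $\varnothing\neq T\subseteq[d]$ and $s\colon\N T\to K$, ordered by restriction. There is a natural map $\lambda\colon\N U_dK\to K$. It sends a chain with underlying sets $T_0\subseteq\dots\subseteq T_k$ and greatest element $(T_k,s)$ to the restriction of $s$ along $i\mapsto\max T_i$.

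\begin{lemma}\label{lem:unravel}
Let $K$ be a finite simplicial set over $\N J$ of dimension at most $d$. Then $\lambda$ induces a weak homotopy equivalence $x/\N U_dK\to x/K$ for every $x\in J$.
\end{lemma}

\begin{proof}
Both sides preserve colimits and monomorphisms as functors of $K$. By induction on cells and the gluing lemma, we may assume that $K=\Delta[n]$ with $n\leq d$. By Quillen's Theorem A, it then suffices to show that for each $q\in[n]$ the poset of pairs $(T,s)$ with $s(\max T)\geq q$ is contractible. Restricting $s$ to $s^{-1}\{q,\dots,n\}$ deforms this poset onto a copy of $U_d\Delta[n-q]$. So we need only show that $U_d\Delta[n]$ is contractible for $n\leq d$.

This poset is the face poset of the simplicial complex $\Gamma(n,d)$ whose simplices are the graphs of monotone maps $T\to[n]$. We use induction on $d$, starting from the point $\Gamma(0,0)$. The complex $\Gamma(n,d)$ is obtained from $\Gamma(n,d-1)$ by attaching, for each $q\in[n]$, a cone with apex $(d,q)$ over $\Gamma(q,d-1)$. Attaching the cone with $q=n$ gives a contractible complex. The other cones have contractible bases, since for them $q\leq d-1$.
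\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Let $(F,\varepsilon)$ be a finite resolution. By Lemma~\ref{lem:sieves}, the number $d(j)=\max\{\dim F(x)\mid x\in S_j\}$ is finite, and it does not decrease along morphisms. So $j\mapsto U(j):=U_{d(j)}F(j)$ is a functor to finite posets.

Let $A=DJ$ be the direct category of \cite{Szu}. Its objects are the functors $\sigma\colon[k]\to J$ and its morphisms are the injective monotone maps over $J$. Let $p\colon A\to J$ be given by $p(\sigma)=\sigma(k)$.

Define a category $B$ containing $A$ and $J$ as disjoint full subcategories, with no morphisms from $J$ to $A$. A morphism $\sigma\to j$ is an element $(T,s)$ of $U(j)$ such that $T$ has $k+1$ elements and $s$ lies over $\sigma$. Morphisms of $A$ act by passing to faces, and morphisms of $J$ act through $F$. Then $A/j\cong U(j)$, so $A/b$ is finite for every $b\in B$.

Define $\rho\colon B\to J$ to be $p$ on $A$ and the identity on $J$, and put $\rho(T,s)=\varepsilon(v,\id)$, where $v$ is the last vertex of $s$. This is a functor, because $\varepsilon$ is natural and is constant along edges.

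For $f\colon x\to j$, consider the comma category of $f$ over the functor $A/j\to J/j$ induced by $\rho$. Its nerve is the fiber over $f$ of the composite
\[ x/\N U(j)\longrightarrow x/F(j)\longrightarrow J(x,j). \]
By Lemma~\ref{lem:unravel}, this fiber is weakly contractible. So $A/j\to J/j$ is cofinal, and hence:
\begin{equation}\label{eq:kan}
\text{for every $Y\colon J\to L\C$, the diagram $Y\rho$ is a left Kan extension of $Yp$.}
\end{equation}

By Proposition~\ref{prop:contractible}, $\M(B,Y\rho)$ is weakly contractible. So is $\M(J,Y)$, which is a retract of it because $\rho$ is a retraction. By saturation, $\M(J,Y)$ is the homotopy fiber over $Y$ of the functor $\w(\C^J)\to((L\C)^J)^\simeq$. The target is a Kan complex, so $\Psi_J$ is a weak homotopy equivalence by Theorem A.

The category $J\times[m]$ has the finite resolution $(j,i)\mapsto F(j)\times\Delta[i]$, so $\Psi_{J\times[m]}$ is a weak homotopy equivalence for every $m$. That is, the classification diagram of $\C^J$ maps by a levelwise equivalence to the complete Segal space of $(L\C)^J$. By Theorem~\ref{thm:rezk} and 2-out-of-3, $\Phi_J$ is a categorical equivalence.
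\end{proof}

\section{Finite categories of finite global dimension}\label{sec:algebra}

We now turn to algebra. The category algebra $kJ$ of a finite category has the morphisms of $J$ as a basis. Its left and right modules are the covariant and the contravariant functors from $J$ to $k$-modules. Modules are covariant unless stated otherwise, and a module is \textbf{free} if it is a finite direct sum of modules $kJ(b,-)$.

Write $a\leq b$ if $a$ is a retract of $b$. In a finite skeletal category this is a partial order, since an endomorphism with a one-sided inverse is invertible. Let $T_b$ be the quotient of $kJ(b,-)$ by the span of the morphisms that are not split monomorphisms. Then $T_b(a)\neq0$ if and only if $b\leq a$.

\begin{proposition}\label{prop:necessary}
If a finite category $J$ has a finite resolution, then $J$ is idempotent complete and $kJ$ has finite global dimension for every field $k$.
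\end{proposition}

\begin{proof}
We may assume that $J$ is skeletal. Let $d$ bound the dimensions of the $F(j)$, and let $C_\bullet(x,j)$ be the normalized chain complex of $x/F(j)$ over $k$. It is a resolution of the bimodule $kJ(x,j)$, concentrated in degrees $0,\dots,d$, and
\[ C_n(x,j)=\bigoplus_{a\in J}kJ(x,a)\otimes_kV_{n,a}(j). \]
Here $V_{n,a}(j)$ is spanned by the $n$-simplices of $F(j)$ with first vertex over $a$, modulo the degenerate ones.

Let $M$ be a contravariant module, with a projective resolution $P_\bullet$ and syzygies $\Omega^iM$. Tensoring over the variable $j$ gives a complex $P_\bullet\otimes_JC_\bullet$ quasi-isomorphic to $M$. It has a filtration with the $d+1$ quotients
\[ \bigoplus_a kJ(-,a)\otimes_k(P_\bullet\otimes_JV_{n,a})[n],\qquad 0\leq n\leq d. \]
Since $k$ is a field, each quotient is quasi-isomorphic to a sum of shifts of projective modules.

We now use the ghost lemma (see \cite{Chr}). In the derived category, a map out of such a sum is zero if it is zero on homology. By induction on the filtration, a composite of $d+1$ maps that starts at $M$ vanishes if each of them is zero on homology. In particular the composite
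\[ M\to\Omega M[1]\to\dots\to\Omega^{d+1}M[d+1] \]
of connecting maps vanishes. By dimension shifting, $0\to\Omega^{d+1}M\to P_d\to\Omega^dM\to0$ splits. So $kJ$ has global dimension at most $d$.

Next, let $\bar J\supseteq J$ be a skeletal idempotent completion; it is finite. Let $b\in\bar J$ split an idempotent $e$ of $j\in J$, and let $K\subseteq F(j)$ be the image of $F(e)$. Passing to retracts, $\varepsilon$ gives weak homotopy equivalences $x/K\to\bar J(x,b)$. So the normalized chains of $x/K$ form a finite resolution of the projective module $k\bar J(-,b)|J$ by finite sums of modules $kJ(-,a)$ with $a\in J$. This resolution splits. Tensoring it with a finite-dimensional module $T$ over $\bar J$ gives
\[ \dim T(b)=\sum_{a\in J}n_a\dim T(a), \]
with integers $n_a$ that do not depend on $T$. If $b\notin J$, this is a nontrivial relation $\sum_{a\in\bar J}m_a\dim T(a)=0$. Choosing $c$ maximal with $m_c\neq0$ and taking $T=T_c$ gives a contradiction.
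\end{proof}

Call a category \textbf{reduced} if it is finite and idempotent complete, and all its isomorphisms are identities.

\begin{lemma}\label{lem:reduced}
Let $J$ be finite, skeletal and idempotent complete. If $\F_pJ$ has finite global dimension for every prime $p$, then $J$ is reduced.
\end{lemma}

\begin{proof}
Suppose that $g$ is an automorphism of $b$ of prime order $p$, and put $R=\F_pJ$. The element $z=g-\id_b$ is nilpotent, so it lies in $[R,R]$ by a theorem of Lenzing \cite{Lenzing}. (The Hattori--Stallings trace of multiplication by $z$ on $R$ is the class of $z$ in $R/[R,R]$. It is additive over the filtration by the $z^iR$, and $z$ acts by zero on the quotients.)

Define a linear map $t\colon R\to\F_p$ by $t(f)=1$ if $f$ is an endomorphism with $f^{n+1}=f^n$ for some $n$, and $t(f)=0$ for all other morphisms. Since $(uv)^{n+1}=(uv)^n$ implies $(vu)^{n+2}=(vu)^{n+1}$, the map $t$ vanishes on $[R,R]$. But $t(z)=-1$.
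\end{proof}

\begin{lemma}\label{lem:simples}
Let $E$ be a reduced category.
\begin{enumerate}
\item The non-identity endomorphisms of an object $b$ form an ideal of its endomorphism monoid. Every sufficiently long product of them factors through an object $a<b$.
\item Over a field $k$, each $T_b$ has a unique simple quotient $\Sigma_b$, and every simple module has this form. We have $\Sigma_b(b)=k$, non-identity endomorphisms of $b$ act on it by zero, and $\Sigma_b(a)=0$ unless $b\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $uv=\id_b$, then $u$ and $v$ are invertible, so they are identities. In a long product two initial segments coincide, say $s=st$, where $t$ is a nonempty product. Then $s=se$ for an idempotent power $e$ of $t$. As $e\neq\id_b$, it splits through some $a<b$.

(2) The module $T_b$ is generated by $T_b(b)=k$. So it has a unique simple quotient, which has the stated properties. Conversely, let $\Sigma$ be simple, and let $b$ be minimal with $\Sigma(b)\neq0$. By (1), some nonzero $v\in\Sigma(b)$ is killed by all non-identity endomorphisms. If $f\colon b\to a$ is not a split monomorphism, then the submodule generated by $fv$ vanishes at $b$, so it is zero. Hence $v$ defines a surjection $T_b\to\Sigma$.
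\end{proof}

\begin{lemma}\label{lem:opfibration}
Let $\pi\colon E\to B$ be a discrete opfibration between reduced categories, and let $k$ be a field. If $kB$ has finite global dimension, then so does $kE$.
\end{lemma}

\begin{proof}
Restriction $\pi^*$ has the exact left adjoint $(\pi_!M)(b)=\bigoplus_{\pi e=b}M(e)$. Therefore $\Ext^i_{kE}(M,\pi^*M')\cong\Ext^i_{kB}(\pi_!M,M')$, and each $\pi^*M'$ has finite injective dimension.

We show that each $\Sigma_e$ has finite injective dimension, by descending induction on $b=\pi e$. Call a finite-dimensional module \emph{small} if it is nonzero only at objects $e'$ with $\pi e'>b$. By the inductive hypothesis, applied to composition factors, small modules have finite injective dimension.

Let $M=\pi^*\Sigma_b$. It vanishes at $e'$ unless $\pi e'\geq b$. It equals $k$ at each object of the fiber over $b$, and non-identity morphisms between these objects act by zero. Let $M_1\subseteq M$ be generated by the values on the fiber, and let $M_2\subseteq M_1$ be the largest submodule that vanishes on the fiber. Then $M/M_1$ and $M_2$ are small, so $M_1/M_2$ has finite injective dimension.

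For $e$ in the fiber, the submodule of $M_1/M_2$ generated by $M(e)$ vanishes at the other objects of the fiber. Each of its nonzero submodules is nonzero somewhere on the fiber, and so contains $M(e)$. Hence it is simple, say $\Sigma_{e'}$ with $e'\leq e$. It is nonzero at $e'$, so $b\leq\pi e'\leq b$, and therefore $e'=e$. Thus $M_1/M_2$ is a sum of simple modules, and has $\Sigma_e$ as a direct summand.
\end{proof}

A module $P$ is \textbf{stably free} if $P\oplus P'$ is free for some free module $P'$.

\begin{lemma}\label{lem:stably-free}
If $E$ is reduced, every finitely generated projective $\Z E$-module is stably free.
\end{lemma}

\begin{proof}
We use induction on the number of objects. Let $b$ be a maximal object. The full subcategory $E'=E\setminus b$ is reduced. Put $R=\Z E$, $\eta=1-\id_b$ and $I=R\eta R$, so that $\eta R\eta=\Z E'$. The ring $R/I$ has as a basis the endomorphisms of $b$ that factor through no other object, and $\id_b$ is one of them. By Lemma~\ref{lem:simples}(1), the others span a nilpotent ideal with quotient $\Z$. So finitely generated projective $R/I$-modules are free.

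Let $P$ be finitely generated and projective. Lift a basis of $P/IP$ to a map $(R\,\id_b)^r\to P$. Since $IP=R\eta P$, this extends to a surjection $(R\,\id_b)^r\oplus(R\eta)^s\to P$, which is an isomorphism modulo $I$. The surjection splits, so its kernel $P_1$ is projective and satisfies $P_1=IP_1$. Hence $P_1$ is a direct summand of some $(R\eta)^t$, and so it is induced from a finitely generated projective $\Z E'$-module. By induction $P_1$ is stably free, and therefore so is $P$.
\end{proof}

The \textbf{twisted arrow category} $\Tw J$ has the morphisms of $J$ as objects, and a morphism $f\to vfw$ for each pair $(w,v)$ such that $vfw$ is defined.

\begin{proposition}\label{prop:syzygy}
Let $J$ be reduced, and suppose that $\F_pJ$ has finite global dimension for every prime $p$. Let $C_\bullet$ be a resolution of the constant module $\Z$ over $\Tw J$ by free modules. Then $\Omega_n=\ker(C_n\to C_{n-1})$ is stably free for all large $n$.
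\end{proposition}

\begin{proof}
Put $E=\Tw J$ and $B=J^\op\times J$. The projection $E\to B$ is a discrete opfibration with finite fibers, so $E$ is reduced because $B$ is. Since $\F_p$ is perfect, each simple module over $\F_pB=\F_pJ^\op\otimes\F_pJ$ is a direct summand of a tensor product of simple modules. Hence $\F_pB$ has finite global dimension, and so does $\F_pE$ by Lemma~\ref{lem:opfibration}.

Let $\xi_n$ be the class of $0\to\Omega_{n+1}\to C_{n+1}\to\Omega_n\to0$ in the finitely generated abelian group $G_n=\Ext^1_{\Z E}(\Omega_n,\Omega_{n+1})$. Fix a prime $p$. The resolution stays exact modulo $p$, so for large $n$ the module $\Omega_n/p$ is projective over $\F_pE$, and
\[ \Ext^1_{\Z E}(\Omega_n,\Omega_{n+1}/p)\cong\Ext^1_{\F_pE}(\Omega_n/p,\Omega_{n+1}/p)=0. \]
Then $pG_n=G_n$, so $\xi_n$ has finite order prime to $p$.

If $m\xi_n=0$, then multiplication by $m$ on $\Omega_n$ factors through $C_{n+1}$. So $m$ kills $\Ext^i(\Omega_n,-)$ for all $i>0$, and hence kills $\xi_{n'}$ for all $n'\geq n$. Thus the orders of the $\xi_n$ are eventually finite, each divides the preceding one, and no prime divides all of them. So $\xi_n=0$ for large $n$. Then $\Omega_n$ is projective, and Lemma~\ref{lem:stably-free} applies.
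\end{proof}

\section{A finiteness theorem for categories}\label{sec:finiteness}

In this section we show that the conditions of Proposition~\ref{prop:necessary} are also sufficient.

\begin{theorem}\label{thm:finite}
For a finite category $J$, the following are equivalent:
\begin{enumerate}
\item $J$ is strongly finite;
\item $J$ has a finite resolution;
\item $J$ is idempotent complete, and $kJ$ has finite global dimension for every field $k$.
\end{enumerate}
In (3) it is enough to consider the fields $\F_p$.
\end{theorem}

The proof comes after two lemmas. For $f\colon x\to y$, let $\Fact(f)$ be the category of factorizations $x\xrightarrow{g}a\xrightarrow{h}y$ of $f$. It has the initial object $(\id_x,f)$ and the terminal object $(f,\id_y)$. For a simplicial set $K$ over $\N J$, put
\[ K_f=K\times_{\N J}\N\Fact(f). \]
This is a functor of $f\in\Tw J$. Let $C_\bullet(K)$ be the complex of modules over $\Tw J$ given by the normalized integral chains of $K_f$, and let $\bH_i(K)$ be the module $f\mapsto\widetilde H_i(K_f)$.

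The \textbf{long edge} of an $n$-simplex $s$ of $K$ is the image in $J$ of its edge from $0$ to $n$. An $n$-simplex of $K_f$ is an $n$-simplex $s$ of $K$ together with a morphism in $\Tw J$ from the long edge of $s$ to $f$. So $C_n(K)$ is the direct sum, over the nondegenerate $n$-simplices of $K$, of the modules corepresented by their long edges. The complex $C_\bullet(\N J)$ is a resolution of $\Z$; it underlies the cohomology of Baues and Wirsching \cite{BW}.

The functor $\Fact(f)\to x/J\to J$ is a right fibration followed by a left fibration. By (S1), $K\mapsto K_f$ preserves categorical equivalences. In particular:
\begin{equation}\label{eq:contractible}
\text{if $K\to\N J$ is a categorical equivalence, every $K_f$ is weakly contractible.}
\end{equation}

The mapping spaces of a simplicial set are those of a categorically equivalent quasicategory.

\begin{lemma}\label{lem:attach}
Let $r\geq1$, and let $K'$ be obtained from $K$ by attaching simplices of dimension at least $r+1$. Then the induced maps of mapping spaces are bijective on $\pi_i$ for $i<r-1$ and surjective on $\pi_{r-1}$.
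\end{lemma}

\begin{proof}
We compute mapping spaces with the rigidification functor $\mathfrak{C}$ of \cite[Secs.\ 1.1.5, 2.2]{HTT}, which preserves colimits. The map $\mathfrak{C}\partial\Delta[n+1]\to\mathfrak{C}\Delta[n+1]$ changes only the mapping space from $0$ to $n+1$, where it is the inclusion of the boundary of an $n$-cube. So a pushout along it freely attaches an $n$-cell to one mapping space. Filter the new mapping spaces by the number $t\geq1$ of occurrences of this cell. The $t$th stage attaches products of a $tn$-cell with old mapping spaces. Thus the maps in question realize to relative cell complexes whose cells have dimension at least $r$.
\end{proof}

Let $Q$ be a quasicategory with a map $Q\to\N J$ that induces an isomorphism $\h Q\cong J$. For $f\colon x\to y$, let $Q(f)$ be the component over $f$ of the mapping space from $x$ to $y$. If these components are simply connected, then composition makes $f\mapsto\pi_mQ(f)$ a module $\pi_mQ$ over $\Tw J$ for $m\geq2$. The following Hurewicz theorem is in the spirit of \cite{HNP}, where the Quillen cohomology of an $(\infty,1)$-category is described by its twisted arrow category.

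\begin{lemma}\label{lem:hurewicz}
Let $m\geq2$, and suppose that every $Q(f)$ is $(m-1)$-connected. Then $\bH_i(Q)=0$ for $i\leq m$, and $\bH_{m+1}(Q)\cong\pi_mQ$ as modules over $\Tw J$.
\end{lemma}

\begin{proof}
Fix $f\colon x\to y$. The map $Q_{x/}\to Q\times_{\N J}\N(x/J)$ is a left fibration \cite[Prop.\ 2.1.2.1]{HTT}. Its pullback to $Q_f$ is a left fibration
\[ Q_{x/}\times_{\N(x/J)}\N\Fact(f)\longrightarrow Q_f, \]
whose fiber over a factorization $(g,h)$ is $Q(g)$. The source has an initial object. So the corresponding functor $G\colon Q_f\to\Sp$ has a contractible colimit.

Take the colimit of the fiber sequence $\widetilde C_*(G)\to C_*(G)\to\Z$ in the derived $\infty$-category of abelian groups. The middle term becomes $\Z$ and the last becomes $C_*(Q_f)$. Therefore
\[ \widetilde C_*(Q_f)\simeq\Bigl(\colim_{Q_f}\widetilde C_*(G)\Bigr)[1]. \]
The complexes $\widetilde C_*(G)$ have no homology below degree $m$. The same holds for their colimit, whose $m$th homology is the ordinary colimit of $H_m(G)$ over the homotopy category of $Q_f$. That category is $\Fact(f)$, since the spaces $Q(g)$ are connected. It has the terminal object $(f,\id_y)$, so this colimit is $H_mQ(f)\cong\pi_mQ(f)$.

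It remains to check naturality. For $v\colon y\to y'$, the map $Q_f\to Q_{vf}$ is covered by the identity of $Q_{x/}$. It sends the terminal object to $(f,v)$, and the morphism from $(f,v)$ to $(vf,\id_{y'})$ acts by postcomposition with $v$. For $w\colon x'\to x$, choose an edge $\tilde w$ of $Q$ over $w$. Then $Q_f\to Q_{fw}$ preserves the terminal factorization, and it is covered by the zigzag $Q_{x/}\xleftarrow{\sim}Q_{\tilde w/}\to Q_{x'/}$. On fibers this is precomposition with $\tilde w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(1)$\Rightarrow$(2). Let $K\to\N J$ be a categorical equivalence with $K$ finite, and put $F(j)=K\times_{\N J}\N(J/j)$. Then $F(j)$ is finite and $x/F(j)=\coprod_{f\colon x\to j}K_f$. By \eqref{eq:contractible}, this is a finite resolution.

(2)$\Rightarrow$(3) is Proposition~\ref{prop:necessary}.

(3)$\Rightarrow$(1). We use only the fields $\F_p$. We may assume that $J$ is skeletal, and hence reduced by Lemma~\ref{lem:reduced}. By Proposition~\ref{prop:syzygy}, applied to $C_\bullet(\N J)$, there is $n\geq3$ such that $\bH_n(\sk_n\N J)$ is stably free. The modules $\bH_i(\sk_n\N J)$ vanish for $i\neq n$. Choose a free module $P'$ such that $\bH_n(\sk_n\N J)\oplus P'$ is free.

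For each generator of $P'$, located at $f\in\Tw J$, take a degenerate $n$-simplex of $\N J$ with long edge $f$, and attach a new $n$-simplex to $\sk_n\N J$ along its boundary. This gives a finite simplicial set $K$ over $\N J$. By the long exact homology sequence, $\bH_i(K)=0$ for $i\neq n$, and $\bH_n(K)$ is an extension of $P'$ by $\bH_n(\sk_n\N J)$. So $\bH_n(K)$ is a free module $P$, say on generators located at $f_1,\dots,f_l$.

Factor $K\to\N J$ through a quasicategory $Q$ obtained from $K$ by attaching fillers of inner horns. Apply Lemma~\ref{lem:attach} to $\sk_n\N J\subseteq\N J$ and then to $\sk_n\N J\subseteq K$. It shows that $\h Q\cong J$ and that every $Q(f)$ is $(n-2)$-connected. By Lemma~\ref{lem:hurewicz}, $\pi_{n-1}Q\cong P$. Let $\alpha_i\in\pi_{n-1}Q(f_i)$ be the generators.

Represent $\alpha_i$ by a map from $\partial\Delta[n]$ to the right mapping space $\mathrm{Hom}^R_Q$ of \cite[Sec.\ 1.2.2]{HTT}. This is a map $\partial\Delta[n+1]\to Q$ which is constant on the last face. Its composite with $Q\to\N J$ extends uniquely to $\Delta[n+1]$, and the extension has long edge $f_i$. Attach $(n+1)$-simplices to $Q$ along these $l$ maps, and then attach fillers of inner horns to obtain a quasicategory $Q'$ over $\N J$.

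By Lemma~\ref{lem:attach}, $\h Q'\cong J$, the spaces $Q'(f)$ are $(n-2)$-connected, and $\pi_{n-1}Q\to\pi_{n-1}Q'$ is surjective. This map of modules kills the generators $\alpha_i$, so $\pi_{n-1}Q'=0$. By Lemma~\ref{lem:hurewicz}, $\bH_i(Q')=0$ for $i\leq n$.

The relative homology of $Q'$ and $Q$ is a copy of $P$ in degree $n+1$. Hence $\bH_i(Q')=0$ for $i>n+1$, and there is an exact sequence
\[ 0\to\bH_{n+1}(Q')\to P\to\bH_n(Q)\to0. \]
The last two terms are isomorphic, and their values are finitely generated abelian groups. So the surjection is an isomorphism, and all $\bH_i(Q')$ vanish. By Lemma~\ref{lem:hurewicz} and induction, every $Q'(f)$ is contractible. Thus $Q'\to\N J$ is a categorical equivalence.

Finally, the $l$ attaching maps factor through a finite subcomplex $K_1$ of the relative cell complex $K\subseteq Q$. The inclusion $K_1\subseteq Q$ is inner anodyne. So attaching the $l$ simplices to $K_1$ gives a finite simplicial set whose inclusion in $Q'$ is inner anodyne.
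\end{proof}

\section{Strong finiteness characterizes rectifiable categories}\label{sec:main}

We can now prove the main theorem. What remains is to glue the finite resolutions of the principal sieves.

\begin{theorem}\label{thm:main}
For a small category $J$, the following are equivalent:
\begin{enumerate}
\item $\Phi_J\colon L(\C^J)\to(L\C)^J$ is a categorical equivalence for every cofibration category $\C$;
\item $\Psi_J\colon\N\w(\C^J)\to((L\C)^J)^\simeq$ is a weak homotopy equivalence for every cofibration category $\C$;
\item every functor $J\to L\C_J$ is equivalent to the image of a functor $J\to\C_J$;
\item $J$ has a finite resolution;
\item every principal sieve of $J$ is equivalent to a finite, idempotent complete category whose algebra over every field has finite global dimension;
\item every principal sieve of $J$ is strongly finite.
\end{enumerate}
If these conditions hold, then $\Phi_J$ and $\Psi_J$ are equivalences for every $\infty$-cofibration category.
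\end{theorem}

\begin{proof}
Each of (1) and (2) implies (3), and (3) implies (4) by Proposition~\ref{prop:test}. By Theorem~\ref{thm:sufficient}, (4) implies (1), (2) and the last assertion. By Lemma~\ref{lem:sieves} and Theorem~\ref{thm:finite}, (4) implies (5), and (5) is equivalent to (6).

Assume (6), and take $J$ to be skeletal. Each principal sieve $S$ is then finite, and it is reduced by Theorem~\ref{thm:finite} and Lemma~\ref{lem:reduced}.

We claim that every map $K'\to\N S$ from a finite simplicial set factors through a categorical equivalence $K\to\N S$ with $K$ finite. Choose a categorical equivalence $K_0\to\N S$ with $K_0$ finite, and attach fillers of inner horns to $K_0$ to obtain a quasicategory $Q$ over $\N S$. Since $S$ has no non-identity isomorphisms, $Q\to\N S$ is an isofibration, and hence a trivial fibration. So $K'\to\N S$ lifts to $Q$. The lift factors through a finite subcomplex $K$ of the relative cell complex $K_0\subseteq Q$, which proves the claim.

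We construct a functor $S\mapsto K_S$ from the poset of principal sieves to finite simplicial sets, with natural categorical equivalences $K_S\to\N S$. We use induction on the number of objects of $S$. Only finitely many principal sieves $S'$ are properly contained in $S$, and we obtain $K_S$ by applying the claim to $\colim_{S'\subsetneq S}K_{S'}\to\N S$.

Now put $F(j)=K_{S_j}\times_{\N J}\N(J/j)$. This is finite, and it is a functor of $j$ because a morphism $j\to j'$ gives an inclusion $S_j\subseteq S_{j'}$. We have
\[ x/F(j)=\coprod_{f\colon x\to j}(K_{S_j})_f, \]
and every factorization of such an $f$ lies in $S_j$. By \eqref{eq:contractible}, applied to $S_j$, each summand is weakly contractible. So $F$ is a finite resolution.
\end{proof}

For fibration categories, the theorem applies with $J^\op$ in place of $J$. By Theorem~\ref{thm:finite}, a finite category is rectifiable if and only if it is strongly finite. This condition is self-dual, so the same finite shapes work for cofibration categories and for fibration categories.

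\begin{remark}
No further shapes appear if we index diagrams by an arbitrary simplicial set $K$. For an ordinary category $\C$ we have $\C^K=\C^{\h K}$. Suppose that $L(\C^K)\to(L\C)^K$ is an equivalence when $\C$ is the category of simplicial sets. For this $\C$, the functor $\Phi_{\h K}$ is an equivalence \cite[Thm.\ 7.9.8]{Cis}. So restriction $\Sp^{\h K}\to\Sp^K$ is an equivalence, and so is its left adjoint. By the Yoneda lemma, $K\to\N\h K$ is then a categorical equivalence, and Theorem~\ref{thm:main} applies to $\h K$.
\end{remark}

\section{Examples and frames in categories of diagrams}\label{sec:examples}

We end by making the criterion explicit for some familiar shapes, and by returning to the quasicategory of frames.

\begin{corollary}\leavevmode
\begin{enumerate}
\item A Reedy category is rectifiable if and only if each object is the target of only finitely many morphisms.
\item A poset is rectifiable if and only if each element has only finitely many predecessors.
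\item A monoid is rectifiable if and only if it is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) and (2) the category is skeletal, and the stated condition says that its principal sieves are finite. So the condition is necessary. A finite poset has a finite nerve, which gives (2).

A principal sieve in a Reedy category is a Reedy category. If it is finite, it is a localization of a finite direct category by \cite[Thm.\ 1.1]{Sato}. The nerve of the latter is finite, and a morphism can be inverted by attaching finitely many simplices. So the sieve is strongly finite, which gives (1).

A rectifiable monoid is finite and idempotent complete. Its only idempotent is therefore the identity, so it is a group. This group is trivial by Lemma~\ref{lem:reduced}.
\end{proof}

Thus the truncated simplex categories $\Delta_{\leq n}$ and their opposites are rectifiable, while $\Delta$, $\Delta^\op$ and $\mathbb{N}^\op$ are not. The next two examples have a zero object $0$. A module over such a category is the direct sum of a constant module and a module vanishing at $0$. So $kJ$ is Morita equivalent to $k\times\Lambda$, where $\Lambda$ is the quotient of $kJ$ by the span of the zero morphisms.

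\begin{example}
Let $J$ have the objects $0$ and $a$, and let the endomorphisms of $a$ be $\id_a$, $z$ and $z^2=0$. This category is reduced. But $\Lambda=k[z]/(z^2)$ has infinite global dimension, so $J$ is not rectifiable.
\end{example}

\begin{example}
Let $J$ have the objects $0$, $a$ and $b$, and let it be generated, as a category with a zero object, by $\alpha_1,\alpha_3\colon a\to b$ and $\alpha_2\colon b\to a$ subject to $\alpha_1\alpha_2=0$ and $\alpha_2\alpha_3=0$. Its nonzero, non-identity morphisms are
\[ \alpha_1,\quad\alpha_2,\quad\alpha_3,\quad\alpha_2\alpha_1,\quad\alpha_3\alpha_2,\quad\alpha_3\alpha_2\alpha_1, \]
and it is idempotent complete. The radical of $\Lambda$ is $\bigoplus_i\Lambda\alpha_i$. The module $\Lambda\alpha_1$ is projective, and the first syzygy of $\Lambda\alpha_i$ is $\Lambda\alpha_{i-1}$ for $i=2,3$. So $\Lambda$ has global dimension at most $3$ over every field, and $J$ is rectifiable.

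However, $J$ has no Reedy structure. In a Reedy category, a non-identity endomorphism factors through an object of smaller degree. Here $\alpha_2\alpha_1$ would force $\deg b<\deg a$, and $\alpha_3\alpha_2$ would force $\deg a<\deg b$.
\end{example}

Cofibration categories are not required to have functorial factorizations, so for a general $J$ it is not evident that $\C^J$ is a cofibration category. For rectifiable $J$ it is, and we obtain a form of the compatibility theorem of \cite[Sec.\ 3]{KS} for strict diagrams.

\begin{corollary}
Let $J$ be rectifiable and let $\C$ be a cofibration category. Then $\C^J$ is a cofibration category with the levelwise weak equivalences and cofibrations, and $\Nf(\C^J)$ is equivalent to $(\Nf\C)^{\N J}$.
\end{corollary}

\begin{proof}
Only the factorization axiom needs proof. We use $A$, $B$ and $p$ from the proof of Theorem~\ref{thm:sufficient}. A morphism $X_0\to X_1$ of $\C^J$ pulls back along $p$ to a diagram on $[1]\times A$. Choose a Reedy cofibrant replacement $Z_0\to Z_1$ of it by Lemma~\ref{lem:reedy}(1), and put $R_i(j)=\colim_{A/j}Z_i$.

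By Lemma~\ref{lem:colim}, applied to the sieve $\{0\}\times A/j$ in $[1]\times A/j$, the map $R_0\to R_1$ is a levelwise cofibration. By the same lemma, \eqref{eq:kan} and saturation, the induced maps $R_i\to X_i$ are levelwise weak equivalences. Hence
\[ X_0\longrightarrow X_0\sqcup_{R_0}R_1\longrightarrow X_1 \]
is a levelwise cofibration followed by a map which is a levelwise weak equivalence, by (C2) and saturation.

Finally, \cite[Cor.\ 4.5]{KS} and Theorem~\ref{thm:main} give
\[ \Nf(\C^J)\simeq L(\C^J)\simeq(L\C)^J\simeq(\Nf\C)^{\N J}. \qedhere \]
\end{proof}

\end{document}
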